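\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\NP}{\mathbf{N}_{\mathcal P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\up}{\mathsf{U}}
\newcommand{\dn}{\mathsf{D}}
\newcommand{\lv}{\mathsf{E}}
\renewcommand{\epsilon}{\varepsilon}

\title{Counting paths of up to linear length in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\NP(n,H)$ for the largest number of copies of $H$ that a planar graph on $n$ vertices can contain. We determine $\NP(n,P_k)$ up to a factor polynomial in $n$ for every $k\le cn$, where $c>0$ is an absolute constant. In particular, we find the exact exponential growth rate for paths of small linear length. The graphs attaining it are built from the cube of a path. We also prove that $\NP(n,P_{2m+1})=4m(n/m)^{m+1}(1+O(m^3/n))$ uniformly for $2\le m\le n^{1/3}$, with an error term of the right order. Both problems had previously been studied for paths of fixed length.
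\end{abstract}

\section{Introduction}

As usual, $P_k$ and $C_k$ are the path and the cycle on $k$ vertices, and the length of a path is its number of edges. We write $\NP(n,H)$ for the maximum, over all $n$-vertex planar graphs $G$, of the number of subgraphs of $G$ isomorphic to $H$.

This function goes back to Hakimi and Schmeichel~\cite{HS} and to Alon and Caro~\cite{AC}. Huynh, Joret and Wood~\cite{HJW} found its order of magnitude for every fixed $H$. Ghosh et al.~\cite{Gh} conjectured that, for each fixed $m\ge2$,
\begin{equation}\label{eq:ghosh}
\NP(n,P_{2m+1})=4m\Bigl(\frac nm\Bigr)^{m+1}+O_m(n^m),
\end{equation}
and proved the case $m=2$. The lower bound comes from $C_m$ by replacing each edge with about $n/m$ paths of length two. Cox and Martin~\cite{CM} reduced the problem to one about weighted graphs. They obtained the leading term for $m=3$ and the upper bound $(1+o(1))n^{m+1}/(2(m-1)!)$ for $m\ge4$. Cohen Antonir and Shapira~\cite{CS} found the leading coefficient up to an absolute constant, and Liu and Wu~\cite{LW} recently proved \eqref{eq:ghosh} in full. For the corresponding results on cycles, see~\cite{CM,Lv,LW2}.

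In all of these works the length is fixed. For instance, the constant in the error term of~\cite{LW} is exponential in $m$, whereas the leading coefficient is $4m^{-m}$. Here we let the length grow, and \emph{all implicit constants from now on are absolute}. We first locate the point at which \eqref{eq:ghosh} stops giving the asymptotics.

\begin{theorem}\label{thm:short}
For all $2\le m\le n^{1/3}$,
\[
\NP(n,P_{2m+1})=4m\Bigl(\frac nm\Bigr)^{m+1}\Bigl(1+O\Bigl(\frac{m^3}{n}\Bigr)\Bigr).
\]
Once $m$ exceeds an absolute constant, the last factor is at least $1+m^3/n$.
\end{theorem}

For longer paths we need a different construction.

\begin{defn}
A \emph{helix} of length $\ell\ge1$ is a graph formed as follows. Take \emph{hubs} $x_0,\dots,x_\ell$ and join $x_i$ to $x_j$ whenever $1\le|i-j|\le3$. For each $0\le i<\ell$, add two new, possibly empty, paths called \emph{legs}, and join all their vertices to both $x_i$ and $x_{i+1}$. Finally, join one end of the first leg to $x_{i-2}$ and one end of the second leg to $x_{i+3}$, where these vertices exist.
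\end{defn}

Helices are planar. Indeed, the cube of a path is a triangulation in which, away from the ends, $x_ix_{i+1}$ lies on the faces $x_{i-2}x_ix_{i+1}$ and $x_ix_{i+1}x_{i+3}$, and each leg fits in one of these faces.

For a graph $G$ with two distinct \emph{terminals} $u,v$, let $Z(G)=Z(G;z)=\sum_Pz^{\|P\|}$, where $P$ ranges over the $u$--$v$ paths and $\|P\|$ is the length of $P$. The terminals of a helix are its first and last hubs. Writing $|G|$ for the number of vertices, set
\[
\gamma(z)=\sup_{H\text{ a helix}}\frac{\log Z(H;z)}{|H|-1}
\qquad\text{and}\qquad \alpha=2+e^{-1}+e^{-2}+e^{-3}.
\]
Our central result says that, for small $z$, no planar graph does better than the helices.

\begin{theorem}\label{thm:gf}
There is $z_0>0$ such that, for all $0<z\le z_0$, every planar graph $G$ with two terminals satisfies
\[
Z(G;z)\le e^{\gamma(z)(|G|-1)}.
\]
Moreover, $\gamma(z)=\frac{z^2}{e}\bigl(1+\alpha z+O(z^2)\bigr)$.
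\end{theorem}

From this we deduce a result for paths of a prescribed length, of either parity.

\begin{theorem}\label{thm:long}
There is $c>0$ such that the following hold whenever $1\le k\le cn$.
\begin{enumerate}
\item Some helix on at most $n$ vertices contains at least $n^{-O(1)}\NP(n,P_{k+1})$ copies of $P_{k+1}$.
\item $\displaystyle\log\NP(n,P_{k+1})=\inf_{0<z\le z_0}\bigl(\gamma(z)n-k\log z\bigr)+O(\log n)$.
\item $\displaystyle\log\NP(n,P_{k+1})=\frac k2\log\frac{2n}{k}+\alpha\sqrt{\frac e8}\cdot\frac{k^{3/2}}{n^{1/2}}+O\Bigl(\frac{k^2}{n}+\log n\Bigr)$.
\end{enumerate}
\end{theorem}

Thus, for $0<\delta<c$, the quantity $\NP(n,P_{\lfloor\delta n\rfloor})^{1/n}$ converges to $\inf_{0<z\le z_0}z^{-\delta}e^{\gamma(z)}$. Also, when $(n\log^2n)^{1/3}\ll m\ll n$, the true maximum exceeds the main term of \eqref{eq:ghosh} by a superpolynomial factor. We know of no earlier sharp estimate for paths of linear length. The closest work concerns cycles of unrestricted length, for which Buchin et al.~\cite{BK} gave exponential upper and lower bounds with different bases. Cubes of paths also appear in~\cite{DL}, as plane digraphs with many directed paths.

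Several ingredients are borrowed. Passing to a weighted graph on the vertices of large degree is the idea of Cox and Martin~\cite{CM}. Lemma~\ref{lem:greedy} is a version of the bound for rooted paths in~\cite{CS,Lv}. Proposition~\ref{prop:lw}, and the use of an orientation of small out-degree in this problem, come from Liu and Wu~\cite{LW}. Splitting a path into bridges is a standard device for self-avoiding walks~\cite{Ke}.

In Section~\ref{sec:reduce} we show that a near-extremal graph contains a long piece resembling a helix. Section~\ref{sec:odd}, which can be read independently, proves Theorem~\ref{thm:short}. Theorems~\ref{thm:gf} and~\ref{thm:long} are proved in Section~\ref{sec:long}, and Section~\ref{sec:remarks} lists what remains open.

\subsection{Notation and preliminaries}

Plane graphs are drawn on the sphere. The \emph{weight} of a path $P$ in a graph is $z^{\|P\|}$. Except in Section~\ref{sec:odd}, $z>0$ is smaller than a suitable absolute constant, and
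\[
t=e/z^2,\qquad\eta=z^{1/8},\qquad L=\lceil(\log z)^2\rceil.
\]
We often use that a planar graph has no $K_{3,3}$ and has at most $2(|A|+|B|)$ edges between disjoint sets $A$ and $B$. In particular, at most $2|B|$ vertices outside $B$ have three or more neighbors in $B$.

\begin{theorem}[Gon\c calves~\cite{Go}]\label{thm:gon}
The edges of a planar graph can be partitioned into three forests, one of which has maximum degree at most $4$.
\end{theorem}

\begin{prop}\label{prop:walks}
Let $\Gamma$ be planar with maximum degree at most $\Delta$, where $\Delta\ge1$ and $z\sqrt\Delta\le1/10$. Let $V(\Gamma)=U\sqcup R$, where $\Gamma[U]$ has maximum degree at most $2$, and let $s\colon V(\Gamma)\to[0,\infty)$ be at most $2$ on $U$. Then the sum of $z^js(v_0)s(v_j)$ over all walks $v_0\dots v_j$ with $j\ge1$ that meet $R$ is
\[
O(z\sqrt\Delta)\Bigl(|N(R)\cap U|+\sum_{x\in R}s(x)^2\Bigr).
\]
\end{prop}
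\begin{proof}
Write $z$ times the adjacency matrix as $M+M'$, where $M$ records the edges inside $U$. Since $\Gamma$ has an orientation with out-degrees at most $5$, we have $\|M'\|\le\|M+M'\|\le2z\sqrt{5\Delta}<1/2$. The vector $p=(I-M)^{-1}s$ equals $s$ on $R$ and is at most $3$ on $U$. The sum in question is
\[
s^{\top}\bigl((I-M-M')^{-1}-(I-M)^{-1}\bigr)s=p^{\top}\bigl(M'+M'(I-M-M')^{-1}M'\bigr)p,
\]
and $M'$ is supported on $R\cup N(R)$.
\end{proof}

\section{The key reduction lemmas}\label{sec:reduce}

\begin{defn}
Let $X$ be a finite set containing terminals $u,v$, and let $w\colon\binom X2\to[0,\infty)$. We write $W$ for the total weight and define
\[
Z(w)=\sum_Q\prod_{f\in E(Q)}e\,w(f),
\]
where $Q$ ranges over the $u$--$v$ paths in the complete graph on $X$.
\end{defn}

If $G$ is a graph and $u,v\in X\subseteq V(G)$, we let $w_X(xy)$ be $e^{-1}$ times the total weight of the $x$--$y$ paths in $G$ with no interior vertex in $X$. Cutting a path at its vertices in $X$ shows that $Z(G)\le Z(w_X)$.

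\begin{lemma}[Reduction lemma for weights]\label{lem:weights}
Let $G$ be a planar graph on $n$ vertices with terminals $u,v$, and suppose that $h=(n-1)/t\ge1$. There are disjoint sets $X\supseteq\{u,v\}$ and $U$ with the following properties.
\begin{enumerate}
\item $|X|=O(h)$, and all but $O(\sqrt z\,h)+2$ vertices of $X$ have degree $\Omega(t)$.
\item Every vertex of $U$ has exactly two neighbors in $X$.
\item With $F=E(G[X])$, the total weight of $w_X$ satisfies
\[
W\le\frac ze|F|+h\bigl(1+2z+O(z^{3/2})\bigr)-\frac{n-|U|}{2t}.
\]
\end{enumerate}
\end{lemma}

\begin{defn}
Let $x_{-2},\dots,x_{\ell+2}$ be distinct vertices of a plane graph, called \emph{hubs}, such that $x_ix_j$ is an edge whenever $1\le|i-j|\le3$. These edges form a triangulation. For $0\le i<\ell$, the \emph{cell} $C_i$ is the set of vertices inside its two faces $x_{i-2}x_ix_{i+1}$ and $x_ix_{i+1}x_{i+3}$. A vertex of $C_i$ is \emph{regular} if it is adjacent to both $x_i$ and $x_{i+1}$.

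The sequence is a \emph{tube} of length $\ell$ if every cell has at most $(1+\eta)t$ vertices, at least $(1-\eta)t$ of which are regular. A tube is \emph{terminal-free} if no terminal is a hub or lies in a cell.
\end{defn}

\begin{lemma}[Reduction lemma for tubes]\label{lem:tube}
If a plane graph $G$ with two terminals satisfies
\[
\log Z(G)\ge\frac{|G|-1}{t}\Bigl(1+\alpha z-\frac z{L^2}\Bigr),
\]
then $G$ has a terminal-free tube of length at least $10L$.
\end{lemma}

The idea is that $Z(w)\le e^W$, with near-equality only if $w$ is close to a path with unit weights. Along that path, an edge of $F$ which advances $j$ places contributes about $ze^{-j}$ to $\log Z$. Planarity allows three edges of $F$ per vertex, so the best choice is $j=1,2,3$.

\subsection{The structure of near-optimal weights}

\begin{lemma}\label{lem:greedy}
Let $S\subseteq\binom X2$, and let $\mathcal Q$ be a family of $u$--$v$ paths, each containing all pairs of $S$ as edges. Suppose that, for each $Q\in\mathcal Q$, the pairs disjoint from $V(Q)$ have total weight at least $b$. Then
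\[
\sum_{Q\in\mathcal Q}\ \prod_{f\in E(Q)\setminus S}e\,w(f)\le e^{W-b}.
\]
In particular, $Z(w)\le e^W$.
\end{lemma}
\begin{proof}
Run a random walk from $u$ until it reaches $v$ or gets stuck. If a pair of $S$ leads from the current vertex to an unvisited one, follow such a pair. Otherwise, choose a pair leading to an unvisited vertex with probability proportional to its weight.

Fix $Q\in\mathcal Q$, and let $a_1,a_2,\dots$ be the total weights available at the random choices along $Q$. No pair is available twice, and each available pair meets $Q$, so $\sum a_i\le W-b$. Since $ea\le e^a$, the term of $Q$ equals $\Pr[Q]\prod_i(ea_i)\le\Pr[Q]\,e^{W-b}$. Now sum over $Q$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $0<\beta\le1/2$ and $\beta W\ge1$. If $\log Z(w)\ge(1-\beta^4)W$, then there is a $u$--$v$ path $P$, all of whose edges have positive weight, such that
\[
\sum_{f\in E(P)}|w(f)-1|+\sum_{f\notin E(P)}w(f)=O(\beta W).
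\]
\end{lemma}
\begin{proof}
Choose $P=y_0\dots y_s$ at random, with probability proportional to its term in $Z(w)$. For $i<s$, the \emph{options} at time $i$ are the pairs $y_iy$ with $y\notin\{y_0,\dots,y_i\}$, and $y$ is the \emph{head} of such an option. No pair is an option twice. Let $a_i$ be the total weight of the options at time $i$, and let $\pi_i=w/a_i$ be the resulting distribution on them. Let $\nu_i$ be the law of the next edge given $y_0,\dots,y_i$, and let $b=W-\sum a_i$ be the weight of the pairs that are never options.

Put $\phi(a)=a-1-\log a$, and write $D$ for relative entropy. The chain rule gives $\log Z(w)=\E\sum_i(\log(ea_i)-D(\nu_i\|\pi_i))$. Hence
\[
\E\Bigl[b+\sum_i\phi(a_i)+\sum_iD(\nu_i\|\pi_i)\Bigr]=W-\log Z(w)\le\beta^4W.
\]
As $1\le2a+O(\phi(a))$, we have $\E s=O(W)$. Now $|a-1|=O(\phi(a)+\sqrt{\phi(a)})$, so Pinsker's inequality and Cauchy--Schwarz give
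\begin{equation}\label{eq:pinsker}
\E\sum_i\bigl(|a_i-1|+\|\nu_i-\pi_i\|_1\bigr)=O(\beta^2W).
\end{equation}
This has the following consequence.
\begin{itemize}
\item[$(*)$] Suppose that some options are marked, by a rule depending only on the past. Then the expected number of marked options taken and the expected total weight of marked options differ by $O(\beta^2W)$.
\end{itemize}

The \emph{residue} of an option $y_iy$ is the total weight of the pairs joining $y$ to vertices outside $\{y_0,\dots,y_i\}$. An option is \emph{balanced} if its residue is within $\beta$ of $1$, and \emph{principal} if it is the first balanced option with its head. If an option with head other than $v$ is taken at time $i$, then its residue is $a_{i+1}$. So, by \eqref{eq:pinsker}, the expected number of unbalanced options taken is $O(\beta W)$. By $(*)$, the same bound holds for the expected weight of all unbalanced options.

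The balanced options with a given head, apart from the first, have total weight at most $2\beta$, because each of them lowers the residue by its own weight. At most $4W$ vertices are heads of balanced options. Thus the non-principal options have expected weight $O(\beta W)$. By $(*)$, the expected number of them that are taken is also $O(\beta W)$.

Consider finally a principal option that is not taken, with head $y$. If $y$ lies on $P$, then $P$ enters $y$ by a non-principal option. If not, then the residue, which is at least $1/2$, comes from pairs at $y$ that are non-principal options or are never options. So the expected number of untaken principal options is $O(\beta W)$. Each has weight at most the corresponding $a_i$, so by \eqref{eq:pinsker} their expected weight is $O(\beta W)$ too.

We have shown that $\E\sum_{f\notin E(P)}w(f)=O(\beta W)$. The lemma follows, since $\sum_{f\in E(P)}|w(f)-1|\le\sum_i|a_i-1|+\sum_{f\notin E(P)}w(f)$.
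\end{proof}

Now fix a $u$--$v$ path $P=y_0\dots y_s$, and call the pairs outside $E(P)$ \emph{chords}. A vertex $y_i$ is \emph{good} if $L<i<s-L$ and, whenever $|j-i|\le L$,
\begin{itemize}
\item both edges of $P$ at $y_j$ have weight within $\eta$ of $1$, and
\item the chords at $y_j$ have total weight at most $\eta$.
\end{itemize}
A chord is \emph{special} if it has a good end. Put $\kappa_f=e^{1-j}$ if $f=y_iy_{i+j}$ with $2\le j\le L$, and $\kappa_f=0$ for every other chord.

\begin{lemma}\label{lem:chords}
We have $\displaystyle\log Z(w)\le W-\sum_{f\text{ special}}\bigl(1-\kappa_f-O(L\eta)\bigr)w(f)$.
\end{lemma}
\begin{proof}
Let $W_0$ be the total weight of the special chords. A \emph{shortcut} of a $u$--$v$ path $Q$ is a special chord $y_iy_{i+j}\in E(Q)$ with $2\le j\le L$ such that $Q$ avoids $y_{i+1},\dots,y_{i+j-1}$. Distinct shortcuts skip disjoint sets of vertices. Replacing each shortcut by the corresponding piece of $P$ therefore gives a path without shortcuts. This path and the set of shortcuts determine $Q$. So, if $Z'$ is the contribution to $Z(w)$ of the paths without shortcuts,
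\begin{equation}\label{eq:shortcut}
Z(w)\le Z'\prod_{f\text{ special}}\bigl(1+(1+O(L\eta))\kappa_fw(f)\bigr).
\end{equation}

Call two distinct chords \emph{related} if one has a good end $y_i$ and the other has an end $y_j$ with $|i-j|\le L$. The chords related to a given chord have total weight at most $4(2L+1)\eta$.

Let $Q$ have no shortcuts, and let $f\in E(Q)$ be special with good end $y_i$. One of the two edges of $P$ at $y_i$ is not in $Q$; say it is $y_iy_{i+1}$. Call $f$ \emph{wasteful} if $Q$ avoids $y_{i+1},\dots,y_{i+L}$. Otherwise, let $y_j$ be the first of these vertices on $Q$. It is not a terminal and $y_{j-1}y_j\notin E(Q)$, so $Q$ uses a chord $f'$ at $y_j$. As $f$ is not a shortcut, $f'\ne f$, and so $f'$ is related to $f$.

Let $S_2$ consist of the non-wasteful special chords $f$ of $Q$ and their partners $f'$. Let $S_1$ consist of the remaining special chords of $Q$. Each member of $S_1$ yields $L-1$ edges of $P$ disjoint from $Q$, and each such edge arises at most four times. These edges have total weight at least $|S_1|L/5$. Apply Lemma~\ref{lem:greedy} with $S=S_1\cup S_2$, after setting the weights of the special chords to zero. This gives
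\[
Z'\le e^{W-W_0}\Bigl(\sum_{S_1}\prod_{f\in S_1}e^{1-L/5}w(f)\Bigr)\Bigl(\sum_{S_2}\prod_{f\in S_2}e\,w(f)\Bigr).
\]
The first sum is at most $e^{\eta W_0}$. For the second, each member of $S_2$ is related to another member. So $S_2$ can be partitioned into \emph{stars}, each consisting of a chord and a nonempty set of chords related to it. The second sum is therefore at most the exponential of
\[
\sum_{\text{stars }S}\ \prod_{f\in S}e\,w(f)=O\Bigl(\sum_{f,f'\text{ related}}w(f)w(f')\Bigr)=O(L\eta W_0),
\]
where we used that one of any two related chords is special. Together with \eqref{eq:shortcut}, this proves the lemma.
\end{proof}

\subsection{Proofs of the reduction lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
Let $c_0>0$ be a small absolute constant. Start with $u$, $v$ and the $O(h)$ vertices of degree at least $c_0t$. Then repeatedly add any vertex with more than $z^{-1/2}$ neighbors in the current set. Let $X$ be the final set. It spans at most $3|X|$ edges, so only $O(\sqrt z\,h)$ vertices were added. This gives part 1.

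For $x\notin X$, let $s(x)=|N(x)\cap X|\le z^{-1/2}$. At most $2|X|$ vertices have $s\ge3$. Among the vertices with $s=2$, take a maximal matching of edges whose ends have different neighborhoods in $X$. Contracting such an edge produces a vertex with at least three neighbors in $X$, so the matching has at most $2|X|$ edges. Let $Y$ consist of the matched vertices and those with $s\ge3$. Then $|Y|=O(h)$, and hence
\[
\sum_{x\in Y}s(x)^2\le z^{-1/2}\sum_{x\in Y}s(x)=O(z^{-1/2}h).
\]
Let $U$ be the set of vertices outside $X\cup Y$ with $s=2$, and let $R=V(G)\setminus(X\cup U)$. Adjacent vertices of $U$ have the same two neighbors in $X$. As there is no $K_{3,3}$, the graph $G[U]$ has maximum degree at most $2$. Also $|N(R)\cap U|\le2(|X|+|R|)$, since these vertices have at least three neighbors in $X\cup R$.

We now add up the paths that contribute to $eW$.
\begin{itemize}
\item Single edges contribute $z|F|$.
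\item Paths with nonempty interior contained in $U$ contribute at most $z^2|U|(1+2z+2z^2+\cdots)$.
\item Paths of length two through $R$ pass through $Y$, and contribute $O(z^{3/2}h)$.
\item By Proposition~\ref{prop:walks} applied to $G-X$, the remaining paths contribute $O(\sqrt{c_0})z^2(|R|+z^{-1/2}h)$.
\end{itemize}
Choose $c_0$ so that the coefficient of $z^2|R|$ in the last bound is at most $1/2$. Since $z^2/e=1/t$ and $|R|\le n-|U|$, part 3 follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tube}]
Form a chain of copies of $G$ by identifying $v$ in each copy with $u$ in the next. The chain satisfies the same hypothesis. The hubs of a terminal-free tube in the chain lie in one copy. Any part of the chain hanging from a terminal of that copy contains a terminal of the chain, so it is not in a cell. Hence deleting five hubs from each end gives a terminal-free tube of $G$. We may therefore assume that $n=|G|$ is as large as we like in terms of $z$, provided that we find a tube of length $11L$.

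Apply Lemma~\ref{lem:weights} and write $w=w_X$. Then $h\le\log Z(w)\le W\le(1+O(z))h$, and part 3 forces $n-|U|=O(zn)$. Lemma~\ref{lem:stable} with $\beta=O(z^{1/4})$ gives a path $P=y_0\dots y_s$, and $s=(1+O(z^{1/4}))h$.

Let $n_f$ be the number of vertices of $U$ whose two neighbors in $X$ form the pair $f$. We have $w(f)\ge n_f/t$ for every $f$, and $W-|U|/t=O(zh)$. Call a vertex \emph{stray} unless it is counted by $n_f$ for some $f\in E(P)$. Then
\begin{equation}\label{eq:stray}
\sum_{f\in E(P)}|n_f/t-1|=O(z^{1/4}h),\qquad\text{and there are }O(z^{1/4}n)\text{ stray vertices.}
\end{equation}
A vertex of $X\setminus V(P)$ is stray and has only stray neighbors. Since the stray vertices span $O(z^{1/4}n)$ edges, part 1 of Lemma~\ref{lem:weights} gives $|X\setminus V(P)|=O(z^{1/4}h)$. All but $O(Lz^{1/4}h/\eta)=O(L\eta h)$ vertices of $X$ are therefore good. By planarity, only $O(L\eta h)$ chords in $F$ fail to be special.

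For $j=1,2,3$, let $f_j\le s$ count the edges of $F$ of the form $y_iy_{i+j}$, and put $g=3s-f_1-f_2-f_3$. As $|F|\le3|X|$, there are at most $g+O(z^{1/4}h)$ other edges in $F$, and they have $\kappa_f\le e^{-3}$. Every $f\in F$ has $w(f)\ge z/e$. So Lemmas~\ref{lem:chords} and~\ref{lem:weights} give
\begin{align*}
\log Z(G)&\le h(1+2z)+\frac ze\bigl(f_1+e^{-1}f_2+e^{-2}f_3+e^{-3}g\bigr)+O(L\eta zh)\\
&\le h(1+\alpha z)-(e^{-3}-e^{-4})zg+O(L\eta zh).
\end{align*}
The hypothesis now implies that $g=O(h/L^2)$.

Take $\Omega(h/L)$ disjoint intervals of $P$, each with $12L$ vertices. All but $g$ of them span the cube of a path in $G$. Consider one that does. The edges of $P$ have positive weight, so each corresponds to a path of $G$ with interior outside $X$. Hence the vertices of $P$ before the interval lie in a single face of this triangulation, and that face is incident with the first vertex of the interval. The same holds at the other end. Delete the first and last vertex of the interval. The resulting sequence then has no vertex of $P$ in any cell, and no terminal among its hubs. Its cell at an edge $f\in E(P)$ consists of the $n_f$ vertices above and some stray vertices.

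Cells of different intervals are disjoint. Indeed, a cell face of one interval lies, together with its corners, inside a single face of the other, which is then not a cell face. By \eqref{eq:stray}, only $O(z^{1/4}h/\eta)=O(\eta h)$ intervals have a cell violating the size conditions. Some interval therefore gives a terminal-free tube of length $12L-7\ge11L$.
\end{proof}

\section{Odd paths}\label{sec:odd}

The following is a slight variant of the weighted inequality of Liu and Wu~\cite{LW}, with essentially their proof.

\begin{prop}\label{prop:lw}
Let $w$ be a weighting of $\binom X2$ with total weight $W$ and weighted degrees $d(x)$. Suppose that $0\le g(x)\le d(x)+b$ for all $x$, where $b\ge0$. Then, for $s\ge2$,
\[
\sum_{x_1,\dots,x_s\text{ distinct}}g(x_1)\Bigl(\prod_{i=1}^{s-1}w(x_ix_{i+1})\Bigr)g(x_s)\le\frac{8(W+b)^{s+1}}{s^s}.
\]
\end{prop}
\begin{proof}
By induction and AM--GM, the paths of length $r$ from a given vertex have total weight at most $(W/r)^r$. Using $g(x_1)g(x_s)\le(g(x_1)^2+g(x_s)^2)/2$ and reversal, we bound the sum by
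\[
\sum_xd(x)\,(d(x)+b)^2\Bigl(\frac{W-d(x)}{s-2}\Bigr)^{s-2}\le\sum_xd(x)\cdot4\Bigl(\frac{W+b}{s}\Bigr)^s.
\]
Here the power $s-2$ is read as $1$ when $s=2$. Finally, $\sum_xd(x)=2W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Let $G$ be planar on $n$ vertices, and apply Theorem~\ref{thm:gon}. Root the components of the two unrestricted forests, so that each vertex has at most two parents. Record a directed path as a word, writing $\up$ for a move to a parent, $\dn$ for a move to a child, and $\lv$ for an edge of the third forest. From any vertex there are at most $6$ moves of type $\up$ or $\lv$.

A \emph{valley} is a path whose word lies in $\{\dn,\lv\}^*\{\up,\lv\}^*$ and contains both $\dn$ and $\up$. The reverse of a valley is a valley. Choosing a turning point first shows that there are at most $(j+1)6^jn$ valleys of length $j$. A \emph{tail} is a path with word in $\{\dn,\lv\}^*$, and it is \emph{trivial} if it has no $\dn$.

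Consider the directed paths of length $2m$. Those with no $\dn$ before an $\up$ can be built from their two ends, so there are at most $(2m+1)6^{2m}n^2$ of them. This is $O(n^mm^{-m})$, because $n\ge m^3$. Every other path splits, by reading maximal blocks from the left, into a reversed tail, $s-1\ge1$ valleys and a tail. Let $N_{s,r}$ count those for which exactly $r\in\{0,1,2\}$ of the two tails are trivial, and put $q=2m-2s+r$.

Fix $0\le z\le1/12$ and $y\ge0$, with $0^0=1$. Give a valley, a nontrivial tail and a trivial tail of length $j$ the values $z^{j-2}$, $z^{j-1}$ and $yz^j$, respectively. The pieces of a path counted by $N_{s,r}$ then have product $y^rz^q$; in particular, $q\ge0$ if such a path exists. Let $w(xx')$ be the total value of the valleys from $x$ to $x'$, and let $g(x)$ be the total value of the tails from $x$. If $n_i$ vertices have exactly $i$ parents, then
\[
W\le n_2+O(zn)\qquad\text{and}\qquad g(x)\le d(x)+n_1+O(zn)+2y.
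\]
Proposition~\ref{prop:lw} yields
\[
N_{s,r}\,y^rz^q\le8\bigl(n+O(zn)+2y\bigr)^{s+1}s^{-s}.
\]
Taking $y=z=0$ gives $N_{m,0}\le8n^{m+1}m^{-m}$. In all other cases, take $y=n/m$ and $z=q/(24m)$. Since $s\le m+1$ and $s^{-s}\le m^{-m}(em)^{m-s}$, we obtain
\[
\frac{N_{s,r}}{n^{m+1}m^{-m}}\le e^{O(q+1)}\Bigl(\frac mq\Bigr)^q\Bigl(\frac mn\Bigr)^{(q+r)/2}.
\]
Note that $q\equiv r\pmod2$. The cases $(q,r)=(0,2)$ and $(1,1)$ contribute $O(m^2/n)$. Each $q\ge2$ contributes at most $e^{O(q)}q^{-q}(m^3/n)^{q/2}$, and these terms sum to $O(m^3/n)$. Dividing by two for direction gives the upper bound.

For the lower bound, use $K_{2,n-2}$ when $m=2$. For $m\ge3$, take $C_m$ and give the ends of each edge a set of $\ell=\lfloor n/m\rfloor-1$ new common neighbors, joined by a path. This graph is planar. It has at least
\[
A=m\ell^{m-1}(2\ell-2)^2=4m(n/m)^{m+1}\bigl(1-O(m^2/n)\bigr)
\]
copies of $P_{2m+1}$ that alternate between new and old vertices. Now alter two of the $m-3$ inner links between consecutive old vertices, so that one uses the edge of $C_m$ and the other uses two adjacent new vertices. For $m\ge5$, this gives at least $2(m-3)(m-4)(\ell-1)\ell^{-2}A$ further copies. For large $m$, the total is at least $4m(n/m)^{m+1}(1+m^3/n)$.
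\end{proof}

\section{Long paths and helices}\label{sec:long}

\subsection{Paths in a tube}

Fix a tube $T$ of length $\ell$. For $0\le a\le b\le\ell$, let $T[a,b]$ be the subgraph induced by $x_a,\dots,x_b$ and $C_a,\dots,C_{b-1}$. Let $Z(a,b)$ be the total weight of the $x_a$--$x_b$ paths in $T[a,b]$, and put $K_i=Z(i,i+1)$.

A cell face is \emph{standard} if the vertices inside it form a leg, joined to the three corners as in a helix. A helix is \emph{admissible} if, for each $i$, its two legs at $x_ix_{i+1}$ together have between $(1-\eta)t$ and $(1+\eta)t$ vertices. Thus the admissible helices are the graphs $T[a,b]$, with $a<b$, all of whose cell faces are standard. Let $\gamma_0$ be the supremum defining $\gamma(z)$, restricted to admissible helices.

A \emph{step} is a path in $T[0,\ell]$ between two hubs with no hub in its interior. It is \emph{heavy} if the hubs are consecutive and \emph{light} otherwise. Order the vertices as $x_0,C_0,x_1,C_1,\dots$. A path \emph{jumps} $j$ if one of its edges joins a vertex before $x_j$ to a vertex after $x_j$. A heavy step jumps no index, and a light step jumps at most two.

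Consider a face of $C_i$ containing $r\le2\eta t$ irregular vertices. The paths $x_ixx_{i+1}$ through its regular vertices $x$ are nested. So the regular vertices induce a subgraph of a path, and only the last vertex of that path can be adjacent to the third corner. An irregular vertex has at most two regular neighbors, and lies on at most one step of length two, which is light. Apply Proposition~\ref{prop:walks} to the inside of the face with $s=1$ and $\Delta=r+2$. It shows that the steps through an irregular vertex of the face have total weight
\begin{equation}\label{eq:irregular}
O(\sqrt\eta)z^2r\ \text{ for heavy steps,}\qquad\text{at most }(1+O(\sqrt\eta))z^2r\ \text{ for light steps.}
\end{equation}
The light steps through only regular vertices of the face have total weight $O(z^2)$. It follows that $K_i=e+O(\eta)$, and that the light steps at a hub have total weight $O(\eta)$. If the nearby faces are standard, the latter improves to $O(z)$.

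Consequently, among the paths from a given hub to a hub, those with at most $s$ steps, at least $r$ of them light, have total weight at most
\begin{equation}\label{eq:steps}
e^{O(s)}\,O(\eta)^r.
\end{equation}
In particular, there is $\theta=\Theta(\sqrt\eta)$ such that those which jump at least $j$ indices and have at most $j+5$ steps have total weight $O(\theta^j)$.

A \emph{bridge} of span $s\ge1$ is an $x_p$--$x_{p+s}$ path in $T[p,p+s]$ that jumps every index strictly between $p$ and $p+s$. For each $p$, these have total weight $O(\theta^{s-1})$. Every path counted by $Z(a,b)$ splits uniquely into bridges, at the hubs it does not jump. Since $K_i\ge1$, we have $Z(a,p)Z(q,b)\le Z(a,b)$ for $a\le p\le q\le b$. So the paths that jump a given index carry a fraction $O(\theta)$ of $Z(a,b)$. Therefore
\begin{equation}\label{eq:ratio}
Z(a,b)=(1+O(\theta))\,e^{q-p}Z(a,p)Z(q,b)\qquad\text{whenever }0\le q-p\le3.
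\end{equation}

\begin{lemma}\label{lem:standard}
Replacing the inside of a cell face by a leg with the same number of vertices does not decrease $Z(a,b)$. Consequently, $Z(a,b)\le e^{\gamma_0(|T[a,b]|-1)}$.
\end{lemma}
\begin{proof}
Let the face belong to $C_i$, where $a\le i<b$, and let it contain $r$ irregular vertices. Write $Z=Z(a,b)$. We first delete the irregular vertices and bound the loss.

Fix a step $Q$ through the face, and consider the total weight of the ways to complete $Q$ to a path counted by $Z$. We sum over the bridge containing $Q$, using \eqref{eq:steps}. If $Q$ is heavy, the total is $O(Z)$. Suppose that $Q$ is light and joins $x_j$ to $x_{j'}$, where $j'\ge j+2$. If its bridge has no other light step, then the bridge visits its hubs in increasing order. By \eqref{eq:ratio}, such completions have weight at most
\[
Z(a,j)Z(j',b)\le(e^{-2}+O(\theta))Z.
\]
Otherwise a bridge of span $s$ has at least $\max\{1,(s-3)/2\}$ other light steps, so the remaining completions have weight $O(\theta)Z$. By \eqref{eq:irregular}, the loss is at most $(e^{-2}+O(\theta))z^2rZ$.

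Now add $r$ new regular vertices at the end nearest to the edge $x_ix_{i+1}$, and add the edges needed to form a leg. The paths that use $x_ixx_{i+1}$ as a bridge, with $x$ new, have weight
\[
rz^2Z(a,i)Z(i+1,b)=(e^{-1}+O(\theta))z^2rZ.
\]
This is at least the loss. The graph is still a tube, so we may repeat this for every face, which gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:glue}
Put $\kappa=e^{-2}+2e^{-3}$. If $a\le p-L$, $p+L\le b$ and the faces of $C_{p-L},\dots,C_{p+L-1}$ are standard, then
\[
Z(a,b)=(1+\kappa z+O(\theta z))Z(a,p)Z(p,b).
\]
Moreover, every admissible helix $H$ of length at least $L$ satisfies $(1+\kappa z)Z(H)\le(1+O(\theta z))e^{\gamma_0(|H|-1)}$.
\end{lemma}
\begin{proof}
Classify the paths that jump $p$ by the bridge in which they do so. By \eqref{eq:ratio}, the single edges $x_{p-1}x_{p+1}$, $x_{p-2}x_{p+1}$ and $x_{p-1}x_{p+2}$ contribute $(\kappa z+O(\theta z))Z(a,p)Z(p,b)$. Any other such bridge of span at most $L$ has two light steps or has a light step through a standard face. These bridges have total weight $O(z^2)$, by \eqref{eq:steps} with $O(z)$ in place of $O(\eta)$. Longer bridges have total weight $O(\sum_{s>L}s\theta^{s-1})=O(z^2)$. This proves the first assertion.

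For the second, join $N$ copies of $H$ into one helix, apply the first assertion at each junction, and let $N\to\infty$.
\end{proof}

\begin{lemma}\label{lem:rate}
We have $\gamma_0=t^{-1}(1+\alpha z+O(z^2))$.
\end{lemma}
\begin{proof}
Take an admissible helix with $|C_i|=t(1+\xi_i)$. Then $K_i=z+e(1+\xi_i)(1+2z)+O(z^2)$. The bridges of span $2$ from a given hub have weight $z+O(z^2)$, as do those of span $3$. Longer ones have total weight $O(z^2)$.

Put $\rho_i=Z(0,i+1)/Z(0,i)\ge1$. Splitting off the last bridge gives first $\rho_i=K_i+O(z)$, and then
\[
\rho_i=K_i+\frac z{K_{i-1}}+\frac z{K_{i-1}K_{i-2}}+O(z^2),
\]
where terms with a negative index are omitted. Hence
\[
\log\rho_i=1+\log(1+\xi_i)+\alpha z+O\bigl(z^2+z(|\xi_i|+|\xi_{i-1}|+|\xi_{i-2}|)\bigr)
\]
for $i\ge2$, and the corresponding upper bound holds for $i<2$. Since $\log(1+\xi)\le\xi-\xi^2/3$ for $|\xi|\le\eta$, and $O(z|\xi|)-\xi^2/3\le O(z^2)$, summing gives
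\[
\log Z(H)\le(1+\alpha z+O(z^2))\sum_i(1+\xi_i)\le\frac{|H|-1}{t}(1+\alpha z+O(z^2)).
\]
Long helices with all $|C_i|=\lfloor t\rfloor$ give the matching lower bound.
\end{proof}

Call a vertex \emph{big} if its degree exceeds $3t/2$. In a tube, the hubs $x_1,\dots,x_{\ell-1}$ are big and the vertices in cells are not.

\begin{lemma}\label{lem:rigid}
Let $T=(x_i)$ and $T'=(x'_j)$ be tubes in the same plane graph, of lengths $\ell,\ell'\ge20$. Suppose that some $x_i$ with $10\le i\le\ell-10$ is a hub of $T'$ or lies in a cell of $T'$. Then, after shifting and possibly reversing the indices of $T'$, we have $x'_i=x_i$, and $x'_j=x_j$ wherever both are defined.
\end{lemma}
\begin{proof}
For $3\le j\le\ell-3$, every neighbor of $x_j$ is a hub within three places of it or lies in a cell. All but $O(\eta t)$ of these neighbors are regular vertices of $C_{j-1}\cup C_j$. As there is no $K_{3,3}$, it follows that $x_{j-1}$ and $x_{j+1}$ are the only other vertices sharing at least $t/2$ neighbors with $x_j$.

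Being big, $x_i$ is a hub of $T'$. Move from it towards the middle of $T'$, three places at a time, until the index lies in $[3,\ell'-3]$. This takes at most two moves, and each lands on a big vertex, hence on a hub of $T$. So $x'_j=x_{i'}$ for some $3\le j\le\ell'-3$ and $4\le i'\le\ell-4$. By the first paragraph, four consecutive hubs of the two tubes agree, up to reversal. Three consecutive hubs have at most two common neighbors, so four consecutive hubs determine the next one in each direction.
\end{proof}

\subsection{The generating function}

\begin{proof}[Proof of Theorem~\ref{thm:gf}]
Call a tube \emph{long} if it is terminal-free and has length at least $10L$. Let $\sigma(G)$ count the big vertices of $G$ that are not hubs of any long tube, and put $\epsilon=z/L^3$. We prove by induction on $|G|$ that every plane graph with two terminals satisfies
\begin{equation}\label{eq:induct}
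Z(G)\le\Lambda(G):=\exp\bigl(\gamma_0(|G|-1)-\epsilon\sigma(G)\bigr).
\end{equation}
Applied to arbitrary helices, this shows that $\gamma(z)=\gamma_0$. The theorem then follows from Lemma~\ref{lem:rate}.

There are at most $4|G|/t$ big vertices. So if $G$ has no long tube, then \eqref{eq:induct} follows from Lemmas~\ref{lem:tube} and~\ref{lem:rate}.

Otherwise, let $T$ be a terminal-free tube of maximum length $\ell\ge10L$. The triangles
\[
\Delta_1=x_{L-1}x_Lx_{L+1}\qquad\text{and}\qquad\Delta_2=x_{\ell-L-1}x_{\ell-L}x_{\ell-L+1}
\]
cut $G$ into a left part $G_1$, a middle part $G_0$ and a right part $G_2$. Each part includes its bounding triangles, and each terminal lies in $G_1$ or $G_2$. The vertices counted by $\sigma(G)$ are neither hubs of $T$ nor in its cells. Let $\sigma_i$ of them lie in $G_i$, so that $\sigma(G)=\sigma_1+\sigma_2$.

We also define a smaller plane graph $G'$. Make the faces of $C_{2L},\dots,C_{\ell-2L-1}$ standard. Then remove the stretch between $x_p$ and $x_q$, where $p=3L$ and $q=\ell-3L$, identify these two hubs, and restore the edges across the junction as in a helix. This replaces $T$ by a tube of length $6L$. The parts $G_1$ and $G_2$ are unchanged, up to reflection, and $|G|-|G'|=|T[p,q]|-1$.

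\begin{claim}\label{claim:sigma}
We have $\sigma(G')\ge\sigma(G)+1$. For $i=1,2$, we have $\sigma(G_i)\ge\sigma_i$, provided that the terminals of $G_i$ include every terminal of $G$ lying in $G_i$.
\end{claim}
\begin{proof}
Let $x$ be counted by $\sigma_1$; the other side is symmetric. Then $x$ is still big in $G_1$ and in $G'$, and both graphs contain the tube $x_{-2},\dots,x_{32}$. Suppose that $x$ is a hub of a long tube $T'$ in one of them.

If none of $x_{10},x_{11},x_{12}$ is a hub of $T'$ or lies in a cell of $T'$, then $T'$ and its cells lie to the left of this triangle. So $T'$ is a long tube of $G$, contrary to the choice of $x$. Otherwise, Lemma~\ref{lem:rigid} shows that $T'$ follows $T$. To reach $x$, it must continue past $x_{-2}$. Its next hub and cell then extend $T$ to a longer terminal-free tube of $G$, which is again a contradiction.

Finally, $x_p$ is big in $G'$. By Lemma~\ref{lem:rigid}, a long tube of $G'$ with hub $x_p$ would follow the tube of length $6L$ and continue past one of its ends. This too would extend $T$ in $G$. So $x_p$ is also counted by $\sigma(G')$.
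\end{proof}

Let $P$ be a path between the terminals of $G$. Listing in order its vertices in $G_i$ gives a possibly empty path $P_i$ in $G_i$, because the parts meet in triangles. The triple $(P_0,P_1,P_2)$ determines the edges of $P$ outside $\Delta_1\cup\Delta_2$, and
\[
z^{\|P\|}\le z^{-8}z^{\|P_0\|+\|P_1\|+\|P_2\|}.
\]
Let $a$ and $b$ be the least and greatest indices in $[L+2,\ell-L-2]$ not jumped by $P_0$, if there are any. Call $P$ \emph{typical} if the terminals lie in different parts, $a$ and $b$ exist, $a\le2L$, and $b\ge\ell-2L$.

\begin{claim}\label{claim:atypical}
The paths that are not typical have total weight at most $z^2\Lambda(G)$.
\end{claim}
\begin{proof}
We first show that the possible paths $P_0$ have total weight $O(e^{-L+\gamma_0|G_0|})$. Note that $\gamma_0|G_0|\ge7L$, and that the ends of $P_0$ lie in $\Delta_1\cup\Delta_2$. There are three cases, each using \eqref{eq:steps}.
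\begin{itemize}
\item If $P_0$ jumps every index in $[L+2,\ell-L-2]$, the total weight is $O(\theta^{\ell-2L-3})$.
\item Suppose that $a$ exists and both terminals lie in $G_1$; the case of $G_2$ is symmetric. Then $P_0$ has no vertex after $x_a$, so the total weight is $O(\sum_a\theta^{a-L-2})=O(1)$.
\item Suppose that $a$ exists and the terminals lie in different parts. Then $P_0$ consists of an initial piece, a path counted by $Z(a,b)$, and a final piece. For given $a$ and $b$, Lemma~\ref{lem:standard} bounds the weight by
\[
O\bigl(\theta^{(a-L-2)+(\ell-L-2-b)}\bigr)e^{\gamma_0|G_0|}.
\]
Since $P$ is not typical, the exponent of $\theta$ is at least $L-2$. Summing over $a$ and $b$ gives the required bound.
\end{itemize}

For $i=1,2$, there are $O(1)$ choices for the ends of $P_i$, and these ends include every terminal of $G$ in $G_i$. By induction and Claim~\ref{claim:sigma}, the possible paths $P_i$ have total weight $O(e^{\gamma_0|G_i|-\epsilon\sigma_i})$. This bound also covers the paths with at most one vertex, as $\epsilon\sigma_i\le\gamma_0|G_i|$. Since $|G_0|+|G_1|+|G_2|=|G|+6$, the total is $O(z^{-8}e^{-L})\Lambda(G)\le z^2\Lambda(G)$.
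\end{proof}

The typical paths have total weight $\sum_{a,b}Y(a,b)Z(a,b)$, where $Y(a,b)$ is the total weight of the possible pairs of pieces before $x_a$ and after $x_b$. These pieces are also present in $G'$. Hence $Z(G')\ge\sum_{a,b}Y(a,b)Z'(a,b)$, where $Z'(a,b)$ counts the paths between the same two hubs in the shortened tube.

Write $Z^*$ for weights computed after the faces are made standard but before the stretch is removed. Lemmas~\ref{lem:standard} and~\ref{lem:glue} give
\begin{align*}
Z(a,b)\le Z^*(a,b)&=(1+\kappa z+O(\theta z))^2\,Z^*(a,p)Z^*(p,q)Z^*(q,b),\\
Z'(a,b)&=(1+\kappa z+O(\theta z))\,Z^*(a,p)Z^*(q,b),\\
(1+\kappa z)Z^*(p,q)&\le(1+O(\theta z))\,e^{\gamma_0(|G|-|G'|)}.
\end{align*}
By induction and Claim~\ref{claim:sigma}, the typical paths therefore have total weight at most
\[
(1+O(\theta z))\,e^{\gamma_0(|G|-|G'|)}Z(G')\le(1+O(\theta z))\,e^{-\epsilon}\Lambda(G).
\]
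As $\theta z+z^2=o(\epsilon)$ when $z\to0$, this and Claim~\ref{claim:atypical} prove \eqref{eq:induct}.
\end{proof}

\subsection{Paths of a prescribed length}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Summing Theorem~\ref{thm:gf} over all pairs of terminals gives
\begin{equation}\label{eq:upper}
\NP(n,P_{k+1})\le n^2z^{-k}e^{\gamma(z)n}\qquad\text{for all }0<z\le z_0.
\end{equation}
Put $t_*=2n/k$, $z_*=\sqrt{e/t_*}$ and $I=[z_*/2,2z_*]$. If $c$ is small, then all our results apply to every $z\in I$. To prove parts 1 and 2, it suffices to find $z\in I$ and a helix on at most $n$ vertices with at least $n^{-O(1)}z^{-k}e^{\gamma(z)n}$ paths of length $k$.

Let $g=\lceil A\log n/\log(1/z_*)\rceil$, where $A$ is a large absolute constant. Then $e^g\le z^{-g}=n^{O(1)}$ for $z\in I$. Let $A'$ be a further large constant. If $k\le A'g$, then $z_*^{-k}e^{\gamma(z_*)n}=n^{O(1)}$, and the cube of $P_{k+1}$ will do. So assume that $k>A'g$, and put $n'=n-\lceil25gt_*\rceil$.

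For each $z\in I$, there is a helix $H_z$, admissible for $z$, with
\[
n'-6t_*\le|H_z|\le n'\qquad\text{and}\qquad Z(H_z;z)\ge e^{\gamma(z)n-O(g)}.
\]
Indeed, repeating a suitable helix gives arbitrarily long admissible helices whose rate is within $1/n$ of $\gamma(z)$. Cut one into pieces of the required size and a remainder. By \eqref{eq:ratio}, each cut costs a factor of at most $2$, so one of the pieces is suitable.

Call $z$ \emph{low} if at least half of $Z(H_z;z)$ comes from paths of length at most $k$. We have $\gamma(z_*)n\le0.51k$ and $\gamma(2z_*)n\ge2k$. At $z=z_*/2$, the paths longer than $k$ have weight at most $2^{-k}e^{0.51k}$, so this $z$ is low. At $z=2z_*$, the paths of length at most $k$ have weight at most $2^ke^{0.51k}$, while the total is at least $e^{2k-O(g)}$. So this $z$ is not low. We can therefore choose $z,z'\in I$ with $|\log(z/z')|\le1/n$ such that $z$ is low and $z'$ is not. Write $H=H_z$ and $H'=H_{z'}$.

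Call a path \emph{tame} if each of its bridges has at most $g$ edges. If we evaluate weights in $H$ at $z^{7/8}$ instead of $z$, then the heavy and light steps at a hub have weights $O(z^{-1/4})$ and $O(z^{7/8})$, respectively. The bridges from a given hub then have total weight $O(z^{-1/4})$. So, at $z$, those with more than $g$ edges have weight $O(z^{g/8-1/4})\le1/(4n)$. Hence at least three quarters of $Z(H;z)$ comes from tame paths, and the same holds for $H'$ at $z'$.

Passing from $z'$ to $z$ changes the weight of a path by a factor of at most $e$, and changes $\gamma n$ by at most $1$. Consider the pairs of tame paths $P$ in $H$ and $P'$ in $H'$, between the respective terminals, with $\|P\|\le k<\|P'\|$. At $z$, these pairs have total weight at least $e^{2\gamma(z)n-O(g)}$.

Given such a pair, place one marker at the start of $P$ and one at the start of $P'$. Move the markers to the ends, one bridge at a time. Always move the marker that has fewer vertices of its helix behind it, unless it has already finished. These two numbers of vertices never differ by more than $24gt_*$. At each stage, form a hybrid path from the part of $P$ before its marker and the part of $P'$ after its marker. The length of the hybrid goes from $\|P'\|$ to $\|P\|$, and changes by at most $g$ at each move. At some stage it therefore equals some $j\in(k-g,k]$.

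There are at most $n^3$ choices for $j$ and the two marked hubs, so one choice serves at least a fraction $n^{-3}$ of the total weight. For this choice, the discarded parts of $P$ and $P'$ have total weight at most $e^{\gamma(z)n}$, by the definition of $\gamma$. The hybrids lie in a single helix on at most $n'+24gt_*$ vertices. That helix thus has at least
\[
n^{-3}z^{-j}e^{\gamma(z)n-O(g)}\ge n^{-O(1)}z^{-k}e^{\gamma(z)n}
\]
paths of length $j$ between its terminals. Appending $k-j<g$ hubs with empty legs extends them all to length $k$, and uses at most $n$ vertices in total. This proves parts 1 and 2.

The same argument shows that the infimum in part 2 may be taken over $I$. For $z=z_*e^x\in I$, Theorem~\ref{thm:gf} gives
\[
\gamma(z)n-k\log z=\frac k2\Bigl(e^{2x}-2x+\alpha z_*e^{3x}+O(z_*^2)\Bigr)-k\log z_*.
\]
Since $e^{2x}-2x\ge1+x^2$ for $|x|\le\log2$, the infimum is $\frac k2(1+\alpha z_*+O(z_*^2))-k\log z_*$. Substituting $z_*^2=ek/(2n)$ gives part 3.
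\end{proof}

\section{Remarks and open problems}\label{sec:remarks}

\paragraph{The best helix.}
The proof shows that, in the supremum defining $\gamma(z)$, it is enough to use helices in which each pair of legs has $(1+o(1))e/z^2$ vertices as $z\to0$. We have not determined the best leg lengths exactly.

\begin{conj}
For all sufficiently small $z$, the value $\gamma(z)$ is the limiting rate of a periodic sequence of legs whose sizes differ by at most one.
\end{conj}

\paragraph{The polynomial factor.}
Beyond the range of Theorem~\ref{thm:short}, our estimates leave a factor $n^{O(1)}$ undetermined. In particular, they say nothing new about the leading coefficient of $\NP(n,P_{2m})$ for fixed $m$. The cyclic construction gains a factor $m$ from its rotations, while helices gain from the edges between their hubs. It would be interesting to locate the length at which helices take over.

\paragraph{Longer paths.}
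Our constant $c$ is small, and the method does not reach Hamiltonian paths.

\begin{question}
What is the largest $z_0$ for which the inequality in Theorem~\ref{thm:gf} holds?
\end{question}

\begin{thebibliography}{99}
\bibitem{AC} N. Alon and Y. Caro. On the number of subgraphs of prescribed type of planar graphs with a given number of vertices. \emph{North-Holland Math. Stud.} 87 (1984), 25--36.
\bibitem{BK} K. Buchin, C. Knauer, K. Kriegel, A. Schulz and R. Seidel. On the number of cycles in planar graphs. In \emph{Computing and Combinatorics}, LNCS 4598, Springer, 2007.
\bibitem{CS} A. Cohen Antonir and A. Shapira. Bounding the number of odd paths in planar graphs via convex optimization. \emph{J. Graph Theory} (2024). arXiv:2208.02097.
\bibitem{CM} C. Cox and R. R. Martin. Counting paths, cycles, and blow-ups in planar graphs. \emph{J. Graph Theory} 101 (2022).
\bibitem{DL} A. Dumitrescu, M. L\"offler, A. Schulz and Cs. D. T\'oth. Counting carambolas. arXiv:1410.1579.
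\bibitem{Gh} D. Ghosh, E. Gy\H ori, R. R. Martin, A. Paulos, N. Salia, C. Xiao and O. Zamora. The maximum number of paths of length four in a planar graph. \emph{Discrete Math.} 344 (2021). arXiv:2004.09207.
\bibitem{Go} D. Gon\c calves. Covering planar graphs with forests, one having bounded maximum degree. \emph{J. Combin. Theory Ser. B} 99 (2009), 314--322.
\bibitem{HS} S. L. Hakimi and E. F. Schmeichel. On the number of cycles of length $k$ in a maximal planar graph. \emph{J. Graph Theory} 3 (1979), 69--86.
\bibitem{HJW} T. Huynh, G. Joret and D. R. Wood. Subgraph densities in a surface. \emph{Combin. Probab. Comput.} 31 (2022).
\bibitem{Ke} H. Kesten. On the number of self-avoiding walks. \emph{J. Math. Phys.} 4 (1963), 960--969.
\bibitem{LW} Z. Liu and C. Wu. The maximum number of paths of even length in a planar graph. arXiv:2607.27284.
\bibitem{LW2} Z. Liu and C. Wu. A sharp asymptotic bound for odd cycles in planar graphs. arXiv:2608.13162.
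\bibitem{Lv} Z. Lv, E. Gy\H ori, Z. He, N. Salia, C. Tompkins and X. Zhu. The maximum number of copies of an even cycle in a planar graph. \emph{J. Combin. Theory Ser. B} (2024). arXiv:2205.15810.
\end{thebibliography}

\end{document}
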